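\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}

\begin{document}

\title[Dissipation anomaly for 2D MHD]{The dissipation anomaly for
two-dimensional magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The viscous and resistive magnetohydrodynamic equations are studied on
the two-dimensional torus with a smooth force that does not depend on the
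viscosity. For unit magnetic Prandtl number, every nonzero travelling shear
force, and every sufficiently small viscosity, it is proved that there is a
smooth solution which is bounded uniformly in the viscosity and whose mean
viscous and Ohmic dissipation rates both exceed a positive constant.
The force can be a single Fourier mode. For any other magnetic Prandtl number
such solutions are obtained for suitable forces along a sequence of
viscosities. Thus the zeroth law of turbulence, which fails for the
two-dimensional Navier--Stokes equations, is realized by exact
two-dimensional solutions once a magnetic field is present.
\end{abstract}
\maketitle

\section{Introduction}

An incompressible conducting fluid on the torus
$\T^2=(\R/2\pi\mathbb{Z})^2$ obeys the magnetohydrodynamic (MHD) equations
\begin{equation} \label{MHD}
\begin{split}
\p_t u+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla P&=\nu\Delta u+\mathbf f,\\
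\p_t B+(u\cdot\nabla)B-(B\cdot\nabla)u&=\eta\Delta B,\\
\nabla\cdot u=\nabla\cdot B&=0.
\end{split}
\end{equation}
The velocity $u$ and the magnetic field $B$ take values in $\R^2$, $P$ is the
total pressure, and $\mathbf f$ is a body force with zero mean. The viscosity
$\nu$ and the resistivity $\eta=\sigma\nu$ will tend to zero at a fixed
magnetic Prandtl number $1/\sigma$. Smooth solutions exist for all time (see
Sermange and Temam \cite{ST}). We write $\av{\cdot}$ for the average over the
torus. The means $\av u$ and $\av B$ are conserved, and the mean viscous and
Ohmic dissipation rates are
\[
\epsilon_u=\lim_{T\to\infty}\frac1T\int_0^T\nu\av{|\nabla u|^2}\,dt,\qquad
\epsilon_B=\lim_{T\to\infty}\frac1T\int_0^T\eta\av{|\nabla B|^2}\,dt.
\]
The dissipation anomaly, or zeroth law of turbulence, is the prediction that
a fixed large-scale force sustains flows whose energy stays bounded as
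$\nu\to0$, while
\begin{equation} \label{e:zeroth}
\liminf_{\nu\to0}\,(\epsilon_u+\epsilon_B)>0.
\end{equation}

For $B=0$ this is impossible in two dimensions. The enstrophy balance gives
$\epsilon_u\lesssim\nu^{1/2}$ for solutions of bounded energy, whether the
smooth force is steady or not (see Alexakis and Doering \cite{AD}, and
Constantin, Tarfulea, and Vicol \cite{CTV} for related results). The Lorentz
force destroys the enstrophy balance. Closure theory and simulations have long
indicated that two-dimensional MHD transfers energy to small scales and
dissipates it at a rate independent of $\nu$ (see Pouquet \cite{P}, Biskamp
and Welter \cite{BW}, and Biskamp \cite{Bi}). On the rigorous side, Caflisch,
Klapper, and Steele \cite{CKS} found regularity conditions under which ideal
solutions conserve energy, and Faraco and Lindberg \cite{FL} proved that the
mean square magnetic potential is conserved in the ideal limit.

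For the three-dimensional Navier--Stokes equations, Bru\`e and De Lellis
\cite{BD} constructed solutions with anomalous dissipation on a finite time
interval. Cheskidov \cite{C} obtained the anomaly for long time averages, and
so attained the upper bound of Doering and Foias \cite{DF}. In these works the
force depends on the viscosity and develops small scales of its own, and the
energy is dissipated by the third component of the velocity. See also
Cheskidov and Peng \cite{CP}, and \cite{Bd} for flows driven by a boundary.
To our knowledge, it has been open whether any family of bounded solutions
of \eqref{MHD} with a fixed smooth force satisfies \eqref{e:zeroth}.

We show that such families exist. Let $(x,y)$ be the coordinates on $\T^2$
and take the travelling shear force
\begin{equation} \label{e:force}
\mathbf f=(0,f(x+t)),\qquad f\in C^\infty(\T),\quad \av f=0,\quad f\not\equiv0.
\end{equation}
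For instance, $f=\cos$ is allowed. The induction equation is not forced.
Our main result, Theorem~\ref{t:all}, says that \emph{for every such $f$ there
are $\nu_0,\epsilon_0,C>0$ such that for every $\nu=\eta\in(0,\nu_0]$ the
system \eqref{MHD} has a smooth solution with}
\begin{equation} \label{e:main}
\av u=0,\qquad \sup_{t,x,y}\,(|u|+|B|)\leq C,\qquad
\epsilon_u\geq\epsilon_0,\qquad \epsilon_B\geq\epsilon_0.
\end{equation}
The solution is a travelling wave. In the frame that moves with it, both the
solution and the force are independent of time, and the fluid has a mean
velocity close to $(1,0)$. Theorem~\ref{t:seq} gives \eqref{e:main} along a
sequence of viscosities for every magnetic Prandtl number, with a single-mode
force and a mean field $\av B$ that are both independent of $\nu$.

The mean field of our solutions is not zero. This cannot be avoided: if
$\av B=0$, the magnetic potential is periodic and decays (Zeldovich \cite{Z}),
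so a travelling wave has $B=0$. We do not claim that the solutions are stable.
Nor does \eqref{e:zeroth} hold for all solutions, since the same force also
sustains a laminar flow with dissipation $O(\nu)$.

The solutions bifurcate from this laminar flow, as the secondary Kolmogorov
flows of Yudovich \cite{Y} do, and we use the method of Crandall and
Rabinowitz \cite{CR}. The bifurcation takes place at wavenumber
$\nu^{-1/2}$, and the point is to follow the branch up to an amplitude that
does not depend on $\nu$. The phase of the oscillation is constant along the
mean streamlines, as in the short-wave stability theory of Friedlander and
Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH}. Short waves that are
strong enough to alter the mean flow appear in the asymptotic studies of
centrifugal vortices by Hall and Lakin \cite{HL} and Deguchi \cite{De}, and
the coupling of such waves to their own phase was studied by Cheverry
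\cite{Ch}.

In Section 2 we write the steady equations in coordinates adapted to the
unknown mean flow. In Section 3 we find a neutral mode of the limiting linear
problem. It exists when the mean field is slightly weaker than the mean flow,
and for $\sigma=1$ it is located by a monotonicity property of a Floquet
exponent. In Section 4 we construct the bifurcating branch with estimates that
are uniform in the viscosity. The dissipation anomaly is deduced in Section 5,
and Section 6 identifies the scale at which the energy is lost.

\section{The steady system}

Let $F$ be the primitive of $f$ with zero mean. Suppose that $(u,B)$ is a
steady solution of \eqref{MHD} with the force $(0,f(x))$ and with
$\av u=V=(1,V_2)$. Then
\begin{equation} \label{e:galilei}
\big(u(\cdot+tV)-V,\ B(\cdot+tV)\big)
\end{equation}
solves \eqref{MHD} with the force \eqref{e:force}, has zero mean velocity, and
has the same dissipation rates. We call \eqref{e:galilei} a travelling wave,
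and from now on we look for steady solutions.

Let $N$ be a positive integer and set
\[
h=1/N,\qquad \nu=\kappa h^2,\qquad \eta=\sigma\kappa h^2.
\]
For a function $w(x)$ with zero mean, we replace $y$ by
\[
\theta=N\Big(y-\int_0^xw\Big).
\]
The map $(x,y)\mapsto(x,\theta)$ is an $N$-fold covering of $\T^2$ and
preserves averages. The gradient becomes $h^{-1}(D,\p_\theta)$ and the
Laplacian becomes $h^{-2}L$, where
\[
D=h\p_x-w\p_\theta,\qquad L=D^2+\p_\theta^2.
\]
Here and below $\p_x$ is taken at fixed $\theta$. We denote by $\overline g$
the average of $g$ in $\theta$, and put
\[
\Pi g=g-\overline g,\qquad \{g,\tilde g\}=g_\theta\tilde g_x-g_x\tilde g_\theta.
\]
Given $\beta\in(0,1)$, we seek solutions of the form
\begin{equation} \label{e:ansatz}
u=(1+\phi_\theta,\ w-hc-D\phi),\qquad
B=(\beta+a_\theta,\ b-\beta hc-Da).
\end{equation}
The unknowns are the numbers $\kappa$ and $c$, the functions $w(x)$ and $b(x)$
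with zero mean, and the periodic pair $\xi=(\phi,a)(x,\theta)$ with
$\overline\xi=0$. Note that
\begin{equation} \label{e:means}
\av u=(1,-hc),\qquad \av B=\beta(1,-hc).
\end{equation}
With the abbreviations
\[
m=-\sigma\kappa hb'-\overline{\{\phi,a\}},\qquad
R=\overline{\phi_\theta D\phi-a_\theta Da},
\]
we define $E=(E_1,E_2,E_3,E_4)$ by
\begin{equation} \label{e:E}
\begin{split}
E_1&=(\p_x-c\p_\theta)L(\phi-\beta a)-\kappa L^2\phi+m(La)_\theta\\
&\qquad-hw''\phi_\theta+hb''a_\theta+\Pi\big(\{\phi,L\phi\}-\{a,La\}\big),\\
E_2&=(\p_x-c\p_\theta)(a-\beta\phi)-\sigma\kappa La+m\phi_\theta+\Pi\{\phi,a\},\\
E_3&=w-\beta b-\kappa h^2w'-F-R+\av R,\\
E_4&=b-\beta w-\sigma\kappa h^2b'-h\overline{\{\phi,a\}}.
\end{split}
\end{equation}

\begin{lemma} \label{l:reduction}
Let $\phi,a,w,b\in H^4$, $\kappa>0$, and $E=0$. Then \eqref{e:ansatz} is a
smooth steady solution of \eqref{MHD} with the force $(0,f(x))$.
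\end{lemma}
\begin{proof}
The equation $E_4=0$ says that $b=\beta w-hm$. Therefore
$u=(\Psi_\theta,-D\Psi)$ and $B=(A_\theta,-DA)$, where
\[
\Psi=\theta+cx+\phi,\qquad A=\beta(\theta+cx)+\int_0^xm+a.
\]
So $u$ and $B$ are divergence free, with stream functions $h\Psi$ and $hA$.
Moreover,
\begin{gather*}
u\cdot\nabla=\{\Psi,\cdot\}=\p_x-c\p_\theta+\{\phi,\cdot\},\\
B\cdot\nabla=\{A,\cdot\}=\beta(\p_x-c\p_\theta)-m\p_\theta+\{a,\cdot\},\\
L\Psi=L\phi-hw',\qquad LA=La-hb'.
\end{gather*}
By the definition of $m$ we have $\{\Psi,A\}-\sigma\kappa LA=E_2=0$. This is
the equation $u\cdot\nabla A=\eta\Delta A$, whose perpendicular gradient is the
induction equation.

The field $r=\nabla\cdot(u\otimes u-B\otimes B)-\nu\Delta u-(0,f)$ has zero
mean, and
\[
\operatorname{curl}r=-h^{-1}\big(\{\Psi,L\Psi\}-\{A,LA\}-\kappa L^2\Psi\big)-f'.
\]
Hence $\Pi\operatorname{curl}r=-E_1/h=0$. Also
\[
\overline{\operatorname{curl}r}
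=\big(\overline{u_1u_2-B_1B_2}-\nu w'-F\big)''=E_3''=0.
\]
Thus $r$ is the gradient of a periodic function. Finally, $u,B\in H^3$, and
elliptic regularity shows that they are smooth.
\end{proof}

For a function $g(x,\theta)$ with Fourier coefficients $\hat g(k,n)$ we define
\[
\|g\|_l=\|\Lambda^l\hat g\|_{\ell^2},\qquad
\|g\|_{X^l}=\|g_x\|_l+\|g\|_{l+2},\qquad \Lambda=(1+n^2+h^2k^2)^{1/2},
\]
and we denote by $Y^l$ the space with the norm $\|\cdot\|_l$. These norms
depend on $h\in(0,1]$. \emph{All constants below are independent of $h$.}

\begin{lemma} \label{l:products}
We have $\|g\|_{L^\infty}\leq C\|g\|_{X^0}$ and
\begin{align}
\|g\tilde g\|_l&\leq C\|g\|_{X^{\max(l-1,0)}}\|\tilde g\|_l, &&l=0,1,2, \label{e:p1}\\
\|g\tilde g\|_{X^l}&\leq C\|g\|_{X^l}\|\tilde g\|_{X^l}, &&l=0,1, \label{e:p2}\\
\|g_\theta\tilde g\|_0&\leq C\|g\|_{X^0}\|\tilde g\|_1. \label{e:p3}
\end{align}
\end{lemma}
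\begin{proof}
Let $|g|_l=\|\Lambda^l\hat g\|_{\ell^2_n\ell^1_k}$, where the norm in $k$ is
taken first. For every $n$,
\[
\sum_k\frac{\Lambda^2}{k^2+\Lambda^4}\leq
\sum_k\frac{1+n^2}{k^2+(1+n^2)^2}+\sum_k\frac{h^2}{1+h^4k^2}\leq 2(1+\pi).
\]
So the Cauchy--Schwarz inequality in $k$ gives $|g|_{l+1}\leq C\|g\|_{X^l}$.
The same inequality in $n$ gives $\|\hat g\|_{\ell^1}\leq C|g|_1$ and
$\|\hat g\|_{\ell^1_n\ell^2_k}\leq C\|g\|_1$. This proves the $L^\infty$
bound, and Young's inequality for convolutions yields
\begin{equation} \label{e:young}
\|g\tilde g\|_0\leq C|g|_1\|\tilde g\|_0,\qquad
\|g\tilde g\|_0\leq C|g|_0\|\tilde g\|_1.
\end{equation}
These imply \eqref{e:p3} and the case $l=0$ of \eqref{e:p1}. The norms in
\eqref{e:young} depend only on the moduli of the Fourier coefficients, and
$\Lambda$ is subadditive. Therefore
\begin{gather*}
\|g\tilde g\|_l\leq C\big(|g|_l\|\tilde g\|_1+|g|_1\|\tilde g\|_l\big),\\
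\|g\tilde g\|_{l+2}\leq C\big(\|g\|_{l+2}|\tilde g|_1+|g|_1\|\tilde g\|_{l+2}\big).
\end{gather*}
The first bound gives \eqref{e:p1} for $l=1,2$. The second one, together with
\eqref{e:p1} applied to $g_x\tilde g$ and $g\tilde g_x$, gives \eqref{e:p2}.
\end{proof}

Let $\cX\subset X^2\times X^2$ and $\cY\subset Y^0\times Y^2$ be the subspaces
of real pairs with zero average in $\theta$. Let $\cZ$ and $\cW$ be the spaces
of pairs of real functions of $x$ with zero mean, with the norms
\[
\|g\|_{\cZ}=\|g\|_{X^1},\qquad \|g\|_{\cW}=\|g\|_{X^1}+h^2\|g'\|_{X^1}.
\]

\begin{lemma} \label{l:poly}
The map $(\xi,(w,b),\kappa,c,\beta)\mapsto E$ is a polynomial from
$\cX\times\cW\times\R^3$ to $\cY\times\cZ$, and its multilinear coefficients
are bounded independently of $h$.
\end{lemma}
\begin{proof}
The operators $h\p_x$ and $\p_\theta$ map $X^{l+1}$ to $X^l$ and $Y^{l+1}$ to
$Y^l$. Since $w\in X^1$, Lemma~\ref{l:products} shows that $D$ maps
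$X^2\to X^1\to X^0$ and $Y^2\to Y^1\to Y^0$. Hence
$L\xi\in X^0\subset Y^2$, and $(L\xi)_x$ and $L^2\xi$ belong to $Y^0$.

Since $\xi_\theta\in X^1$ and $\xi_x\in Y^2$, \eqref{e:p1} gives
$\{\phi,a\}\in Y^2$. Then $m\in Y^2$ and $m\phi_\theta\in Y^2$, which takes
care of $E_2$. In $E_1$, the terms $m(La)_\theta$, $\phi_x(L\phi)_\theta$, and
$a_x(La)_\theta$ are bounded by \eqref{e:p3}. Each remaining product consists
of a component of $\xi_\theta\in L^\infty$ and one of the functions
$(L\phi)_x$, $(La)_x$, $hw''$, $hb''\in Y^0$. Finally, $R$ and
$h\{\phi,a\}=\phi_\theta(ha_x)-(h\phi_x)a_\theta$ belong to $X^1$ by
\eqref{e:p2}, and $\av{\{\phi,a\}}=0$. This takes care of $E_3$ and $E_4$.
\end{proof}

\section{The neutral mode}

The solutions with $\xi=0$ are laminar. For $h=0$ they are given by
$(w,b)=(w^\beta,\beta w^\beta)$, where
\[
w^\beta=\frac{F}{1-\beta^2}.
\]
Let $Q=1+(w^\beta)^2$. This function is not constant, because $F$ has zero
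mean and $F\not\equiv0$. The principal part of the linearization of
$(E_1,E_2)$ is
\begin{equation} \label{e:lin}
\cL_h\xi=\big(\p_xL(\phi-\beta a)-\kappa L^2\phi,\ \
\p_x(a-\beta\phi)-\sigma\kappa La\big),
\end{equation}
where $L$ is formed with $w=w^\beta$. For $h=0$ we have $L=Q\p_\theta^2$. To a
pair $(\phi,a)$ of functions of $x$ we associate
\begin{equation} \label{e:z}
z=(p,q),\qquad p=Q(\phi-\beta a),\quad q=\beta\phi-a,
\end{equation}
so that $(1-\beta^2)\phi=p/Q-\beta q$ and $(1-\beta^2)a=\beta p/Q-q$. Then
\begin{equation} \label{e:K}
(-Q^2\phi,\ \sigma Qa)=\frac{Kz}{1-\beta^2},\qquad
K=\begin{pmatrix}-Q&\beta Q^2\\ \sigma\beta&-\sigma Q\end{pmatrix},
\end{equation}
and consequently
\begin{equation} \label{e:modes}
\cL_0\big((\phi,a)e^{in\theta}\big)=-(z'-n^2\mu Kz)e^{in\theta},\qquad
\mu=\frac{\kappa}{1-\beta^2}.
\end{equation}

We are thus led to the periodic system
\begin{equation} \label{e:ode}
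z'=\mu K(x)z,\qquad \mu>0.
\end{equation}
The off-diagonal entries of $K$ are positive, so the monodromy matrix has
positive entries. By the Perron--Frobenius theorem its largest eigenvalue
$\rho(\mu)$ is positive and simple. Hence it depends analytically on $\mu$ and
$\beta$. The determinant of the monodromy matrix lies in $(0,1)$, so the other
eigenvalue lies in $(0,1)$ as well. Therefore \eqref{e:ode} has a nonzero
$2\pi$-periodic solution if and only if $\rho(\mu)=1$, and this solution is
unique up to a factor.

For every $\mu>0$ there are solutions $z$ of \eqref{e:ode} and
$z^*=(p^*,q^*)$ of $(z^*)'=-\mu K^Tz^*$ with positive components, such that
\[
z(x+2\pi)=\rho z(x),\qquad z^*(x+2\pi)=\rho^{-1}z^*(x),\qquad z^*\cdot z=1.
\]
Differentiating \eqref{e:ode} with respect to a parameter $\tau$ and
multiplying by $z^*$, we obtain
\begin{equation} \label{e:variation}
\p_\tau\log\rho=\int_0^{2\pi}z^*\cdot\p_\tau(\mu K)z\,dx.
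\end{equation}

\begin{definition}
The triple $(f,\beta,\sigma)$ is \emph{admissible} if the equation
$\rho(\mu)=1$ has a largest positive root $\mu_*$, and $\rho'(\mu_*)\neq0$.
\end{definition}

\begin{lemma} \label{l:ends}
We have $\rho(\mu)<1$ for all large $\mu$. The limit of
$\mu^{-1}\log\rho(\mu)$ as $\mu\to0$ exists, and it is positive if and only if
\begin{equation} \label{e:window}
\beta^2\av{Q^2}>\av Q^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $e=(Q,1)$. Both components of
\[
e'-\mu Ke=\big(Q'+\mu(1-\beta)Q^2,\ \mu\sigma(1-\beta)Q\big)
\]
are positive for large $\mu$. Then $z^*\cdot e$ is positive and strictly
increasing, so $\rho^{-1}>1$.

As $\mu\to0$, the monodromy matrix equals $I+2\pi\mu\av K+O(\mu^2)$. Thus
$\mu^{-1}\log\rho$ tends to the larger eigenvalue of $2\pi\av K$. The matrix
$\av K$ has real eigenvalues, a negative trace, and the determinant
$\sigma(\av Q^2-\beta^2\av{Q^2})$. So it has a positive eigenvalue exactly
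when \eqref{e:window} holds.
\end{proof}

For every $f$, condition \eqref{e:window} fails when $\beta$ is small and
holds when $\beta$ is close to $1$. Indeed, $F^2$ is not constant, so
\begin{equation} \label{e:near1}
\lim_{\beta\to1}\frac{\av Q^2}{\av{Q^2}}=\frac{\av{F^2}^2}{\av{F^4}}<1.
\end{equation}

\begin{theorem} \label{t:monotone}
Let $\sigma=1$. Then $\mu^{-1}\log\rho(\mu)$ has a negative derivative for all
$\mu>0$. Consequently, if \eqref{e:window} holds, then $\rho(\mu)=1$ has
exactly one positive root and $(f,\beta,1)$ is admissible. If
\eqref{e:window} fails, there is no positive root.
\end{theorem}
\begin{proof}
Consider the periodic functions
\[
\chi=p^*p-q^*q,\qquad \gamma_1=\mu\beta Q^2\frac qp>0,\qquad
\gamma_2=\mu\beta\frac pq>0.
\]
We have $p^*p=(1+\chi)/2$ and $q^*q=(1-\chi)/2$. The equations for $z$ and
$z^*$ give
\[
\frac{p'}p=\gamma_1-\mu Q,\qquad \frac{q'}q=\gamma_2-\mu Q,\qquad
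(p^*p)'=\gamma_1p^*p-\gamma_2q^*q.
\]
The last identity can be written as
\begin{equation} \label{e:chi}
\chi'=\gamma_1-\gamma_2+\chi(\gamma_1+\gamma_2).
\end{equation}
Both $p'/p$ and $q'/q$ have the integral $\log\rho$ over a period. So by
\eqref{e:variation},
\[
\mu\,\p_\mu\log\rho=\int_0^{2\pi}z^*\cdot z'\,dx
=\log\rho+\frac12\int_0^{2\pi}\chi(\gamma_1-\gamma_2)\,dx.
\]
Multiplying \eqref{e:chi} by $\chi$ and integrating, we arrive at
\[
\mu^2\,\p_\mu\big(\mu^{-1}\log\rho\big)
=-\frac12\int_0^{2\pi}\chi^2(\gamma_1+\gamma_2)\,dx.
\]
Suppose that $\chi\equiv0$. Then $\gamma_1=\gamma_2$ by \eqref{e:chi}. This
means both that $p/q=Q$ and that $p/q$ is constant, which is impossible.
Hence the derivative is negative. The remaining claims follow from
Lemma~\ref{l:ends}.
\end{proof}

For other magnetic Prandtl numbers we use the following substitute.

\begin{lemma} \label{l:sard}
Let $\sigma>0$, let $w\not\equiv0$ be smooth with zero mean, and let
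$Q=1+w^2$. Then $((1-\beta^2)w',\beta,\sigma)$ is admissible for almost every
$\beta$ in the nonempty interval $\big(\av Q\av{Q^2}^{-1/2},1\big)$.
\end{lemma}
\begin{proof}
For these forces $w^\beta=w$, so $Q$ does not depend on $\beta$. A largest
root exists by Lemma~\ref{l:ends}. By \eqref{e:variation} we have
$\p_\beta\rho>0$, so $\{\rho=1\}$ is a smooth curve in the $(\mu,\beta)$
plane. The points of this curve where $\p_\mu\rho=0$ are the critical points of
its projection to the $\beta$ axis. By Sard's theorem their image has measure
zero.
\end{proof}

\section{The bifurcating branch}

In this section $(f,\beta_0,\sigma)$ is a fixed admissible triple. We keep $f$
fixed and let $\beta$ vary near $\beta_0$. The simple root $\mu_*$ continues to
a root $\mu^\beta$ that is analytic in $\beta$. Let $(\phi^\beta,a^\beta)$
correspond by \eqref{e:z} to a positive periodic solution of \eqref{e:ode}
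with $\mu=\mu^\beta$, and set
\[
\kappa^\beta=(1-\beta^2)\mu^\beta,\qquad
\xi^\beta=(\phi^\beta,a^\beta)\sin\theta.
\]
Then $\cL_0\xi^\beta=0$ for $\kappa=\kappa^\beta$. Moreover,
\begin{equation} \label{e:nonzero}
\phi^\beta\not\equiv0,\qquad a^\beta\not\equiv0.
\end{equation}
Indeed, by \eqref{e:z} and \eqref{e:K}, $\phi^\beta\equiv0$ would give
$q'=-\sigma\kappa Qq<0$, and $a^\beta\equiv0$ would give $p'=-\kappa Qp<0$.
Both contradict periodicity.

Let $\cX_0\subset\cX$ consist of the pairs that are orthogonal in $L^2$ to
$\xi^{\beta_0}$ and $\p_\theta\xi^{\beta_0}$. We normalize $\xi^\beta$ by
$\xi^\beta-\xi^{\beta_0}\in\cX_0$. It then depends continuously on $\beta$ in
$C^\infty$. In the next two lemmas $\beta=\beta_0$ and
$\kappa=\kappa^{\beta_0}$. We write
\[
M=\begin{pmatrix}1&-\beta\\-\beta&1\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&\sigma\end{pmatrix},
\]
and note that $M\geq(1-\beta)I>0$.

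\begin{lemma} \label{l:apriori}
For all $\xi\in\cX$ and $h\in(0,1]$,
\[
\|\xi\|_{\cX}\leq C\big(\|\cL_h\xi\|_{\cY}+\|\xi\|_0\big).
\]
\end{lemma}
\begin{proof}
By density we may assume that $\xi$ is smooth. The operators $D$ and
$\p_\theta$ commute and are skew-symmetric, so
\[
\|L^lg\|_0^2=\sum_{i=0}^{2l}\binom{2l}{i}\|D^i\p_\theta^{2l-i}g\|_0^2.
\]
If $\overline g=0$, Poincar\'e's inequality in $\theta$ shows that this sum
controls $\|D^i\p_\theta^jg\|_0^2$ for all $i+j\leq2l$. Since
$h\p_x=D+w^\beta\p_\theta$ and $w^\beta$ is smooth, we get
\begin{equation} \label{e:elliptic}
\|g\|_{2l}\leq C\|L^lg\|_0,\qquad l=1,2,\quad \overline g=0.
\end{equation}
The commutator $L'=\p_xL-L\p_x$ satisfies $\|L'g\|_0\leq C\|g\|_2$.

Let $W=L\xi$. Applying $L$ to the second component of \eqref{e:lin}, we find
\begin{equation} \label{e:W}
MW_x-\kappa\Sigma LW=G,\qquad
\|G\|_0\leq C\big(\|\cL_h\xi\|_{\cY}+\|\xi\|_2\big).
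\end{equation}
Since $L$ is symmetric, $2\av{g_xLg}=-\av{gL'g}$ for every smooth $g$. So
multiplying \eqref{e:W} by $W_x$ gives
\[
(1-\beta)\|W_x\|_0^2\leq\|G\|_0\|W_x\|_0+C\|\xi\|_4\|\xi\|_2.
\]
Using \eqref{e:W} once more to bound $LW$, we obtain
\[
\|W_x\|_0+\|LW\|_0\leq C\big(\|G\|_0+\|\xi\|_4^{1/2}\|\xi\|_2^{1/2}\big).
\]
Now $L\xi_x=W_x-L'\xi$ and $L^2\xi=LW$. Thus \eqref{e:elliptic} yields
\[
\|\xi_x\|_2+\|\xi\|_4\leq
C\big(\|\cL_h\xi\|_{\cY}+\|\xi\|_4^{1/2}\|\xi\|_2^{1/2}\big).
\]
The lemma follows from $\|\xi\|_2^2\leq\|\xi\|_4\|\xi\|_0$ and Young's
inequality.
\end{proof}

Let $z$ be the periodic solution that corresponds to $\xi^{\beta_0}$, and let
$z^*$ be the periodic adjoint solution with $z^*\cdot z=1$. Define
$\cT_h:\cX_0\times\R^2\to\cY$ by
\[
\cT_h(\zeta,\dot\kappa,\dot c)=\cL_h\zeta
+\dot\kappa\,\frac{Kz}{1-\beta^2}\sin\theta+\dot c\,z\cos\theta.
\]
By \eqref{e:z} and \eqref{e:K}, the last two terms are the variations in
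$\kappa$ and $c$ of the linear part of $(E_1,E_2)$, evaluated on
$\xi^{\beta_0}$ at $h=0$.

\begin{lemma} \label{l:inverse}
For all small $h>0$ the operator $\cT_h$ is invertible, and
$\|\cT_h^{-1}\|\leq C$.
\end{lemma}
\begin{proof}
For fixed $h>0$ the operator $L$ is elliptic and self-adjoint, commutes with
$\Pi$, and has only constants in its kernel. So $\cL_h:\cX\to\cY$ is a compact
perturbation of the isomorphism
$\xi\mapsto(-\kappa L^2\phi,-\sigma\kappa La)$. Since $\cX_0$ has codimension
two, $\cT_h$ is a Fredholm operator of index zero. It is therefore enough to
bound it from below uniformly in $h$.

Assume that this is not possible. Then there are $h_j\to0$ and
$(\zeta_j,\dot\kappa_j,\dot c_j)$ of norm one whose images under $\cT_{h_j}$
tend to zero in norm. The sequence $\zeta_j$ is bounded in $H^1(\T^2)$. Along
a subsequence, $\zeta_j\to\zeta$ in $L^2$, $\dot\kappa_j\to\dot\kappa$, and
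$\dot c_j\to\dot c$. The coefficients of $\cL_h$ converge smoothly to those of
$\cL_0$, so $\cT_0(\zeta,\dot\kappa,\dot c)=0$ in the sense of distributions.

We expand $\zeta$ in a Fourier series in $\theta$ and use \eqref{e:modes}.
The harmonics with $|n|\geq2$ vanish, because $\mu_*$ is the largest root and
so $\rho(n^2\mu_*)\neq1$. Let $z_1$ and $z_2$ correspond to the coefficients of
$\sin\theta$ and $\cos\theta$. They are periodic solutions of
\[
z_1'-\mu_*Kz_1=\frac{\dot\kappa}{1-\beta^2}Kz,\qquad
z_2'-\mu_*Kz_2=\dot c\,z.
\]
Multiplying by $z^*$, integrating, and using \eqref{e:variation}, we get
$\dot\kappa\rho'(\mu_*)=0$ and $\dot c=0$. Hence $\dot\kappa=0$, and $z_1,z_2$
are multiples of $z$. The orthogonality conditions now give $\zeta=0$.
Then $\|\zeta_j\|_{\cX}\to0$ by Lemma~\ref{l:apriori}, which contradicts the
normalization.
\end{proof}

\begin{theorem} \label{t:branch}
There are $\delta,C>0$ with the following property. If $0<h\leq\delta$,
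$|s|\leq\delta$, and $|\beta-\beta_0|\leq\delta$, then the system $E=0$ has a
solution with $\xi=s\tilde\xi$ and
\begin{equation} \label{e:branch}
\|\tilde\xi-\xi^\beta\|_{\cX}+|\kappa-\kappa^\beta|+|c|
+\|(w,b)-(w^\beta,\beta w^\beta)\|_{\cW}\leq C(h+|s|).
\end{equation}
For fixed $h$ it depends continuously on $(s,\beta)$. If
\begin{equation} \label{e:odd}
f(x+\pi)=-f(x),
\end{equation}
then $c=0$.
\end{theorem}
\begin{proof}
Let $v=(\tilde\xi,\kappa,c,(w,b))$ range over
$(\xi^{\beta_0}+\cX_0)\times\R^2\times\cW$. We substitute $\xi=s\tilde\xi$ in
\eqref{e:E} and define
\[
\cG(v,s,\beta)=(s^{-1}E_1,\ s^{-1}E_2,\ E_3,\ E_4).
\]
Since $E_1$ and $E_2$ vanish for $\xi=0$, Lemma~\ref{l:poly} shows that $\cG$
is a polynomial in all of its arguments, with values in $\cY\times\cZ$ and
with coefficients bounded independently of $h$.

Let $v^\beta=(\xi^\beta,\kappa^\beta,0,(w^\beta,\beta w^\beta))$. Its
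components are smooth and independent of $h$, and $\cG(v^\beta,0,\beta)$
vanishes for $h=0$. Hence, for $\beta$ near $\beta_0$ and $|s|\leq1$,
\begin{equation} \label{e:residual}
\|\cG(v^\beta,s,\beta)\|\leq C(h+|s|).
\end{equation}
With respect to the splitting of $v$ into $(\tilde\xi,\kappa,c)$ and $(w,b)$,
the derivative $\mathcal D=\p_v\cG(v^{\beta_0},0,\beta_0)$ has the form
\[
\mathcal D=\begin{pmatrix}\cT_h&O(1)\\
0&M-\kappa^{\beta_0}h^2\Sigma\p_x\end{pmatrix}+O(h)
\]
in operator norm. For $e\in\mathbb C^2$, taking real and imaginary parts gives
\[
|e^*(M-i\kappa^{\beta_0}h^2k\Sigma)e|\geq C^{-1}(1+h^2|k|)|e|^2.
\]
So the lower right block is an isomorphism from $\cW$ to $\cZ$ with a uniformly
bounded inverse. By Lemma~\ref{l:inverse}, $\|\mathcal D^{-1}\|\leq C$ for
small $h$.

The second derivatives of $\cG$ are bounded on bounded sets, uniformly in $h$.
So there is $r>0$, independent of $h$, such that the map
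\[
v\mapsto v-\mathcal D^{-1}\cG(v,s,\beta)
\]
has Lipschitz constant at most $1/2$ on the ball $\|v-v^{\beta_0}\|\leq2r$
whenever $|s|\leq r$ and $|\beta-\beta_0|\leq r$. For small $\delta$ we have
$\|v^\beta-v^{\beta_0}\|\leq r$, and by \eqref{e:residual} the map moves
$v^\beta$ by at most $C(h+|s|)\leq r/2$. It is therefore a contraction of the
ball $\|v-v^\beta\|\leq r$. Its unique fixed point satisfies \eqref{e:branch}
and is continuous in $(s,\beta)$.

Now assume \eqref{e:odd}, and let $Sg(x,\theta)=-g(x+\pi,-\theta)$. Then
$SF=F$, and the isometry
\[
(\tilde\xi,\kappa,c,(w,b))\mapsto(S\tilde\xi,\kappa,-c,(Sw,Sb))
\]
turns $\cG$ into $S\cG$. The function $Q$ has period $\pi$. So does the
positive periodic solution of \eqref{e:ode}, since it is unique up to a factor.
Hence $S\xi^\beta=\xi^\beta$, the space $\cX_0$ is invariant under $S$, and
the isometry fixes $v^\beta$. By uniqueness it also fixes the solution, and so
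$c=0$.
\end{proof}

\section{Dissipation anomaly}

We now fix the amplitude $s$ and let $N\to\infty$. For a travelling wave the
dissipation rates do not depend on time, so the limits that define
$\epsilon_u$ and $\epsilon_B$ exist.

\begin{theorem} \label{t:seq}
Let $(f,\beta,\sigma)$ be admissible. Then there are $\epsilon_0,C>0$ and, for
all large integers $N$, viscosities $\nu_N\in[C^{-1}N^{-2},CN^{-2}]$ such that
\eqref{MHD} with $\nu=\nu_N$, $\eta=\sigma\nu_N$, and the force
\eqref{e:force} has a smooth travelling wave satisfying \eqref{e:main}. Its
mean field is $(\beta,0)+O(1/N)$. If \eqref{e:odd} holds, then the mean field
is exactly $(\beta,0)$ and the solution is $2\pi$-periodic in time.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{t:branch} with $\beta_0=\beta$ and $h=1/N$. By
\eqref{e:nonzero} and \eqref{e:branch}, there is $c_0>0$ such that
\begin{equation} \label{e:lower}
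\kappa\geq c_0,\qquad \|\phi\|_0\geq c_0s,\qquad \|a\|_0\geq c_0s
\end{equation}
for all small $s>0$ and $h>0$. We fix such an $s$ and put $\nu_N=\kappa h^2$.
By Lemma~\ref{l:reduction}, \eqref{e:ansatz} is a smooth steady solution. Its
components are bounded in $X^1$, and hence in $L^\infty$, uniformly in $N$.
Since $\p_yu_1=h^{-1}\phi_{\theta\theta}$ and
$\p_yB_1=h^{-1}a_{\theta\theta}$, we have
\[
\epsilon_u\geq\kappa\|\phi_{\theta\theta}\|_0^2\geq c_0^3s^2,\qquad
\epsilon_B\geq\sigma\kappa\|a_{\theta\theta}\|_0^2\geq\sigma c_0^3s^2.
\]
It remains to pass to the travelling wave \eqref{e:galilei}. The claims about
the mean field and the period follow from \eqref{e:means}.
\end{proof}

For example, let $\sigma=1$ and $f=\cos x$. With $r=1/(1-\beta^2)$, condition
\eqref{e:window} reads $r^5>3r^4+8r^2+8$, which holds for $r\geq4$. So by
Theorem~\ref{t:monotone} the force $(0,\cos(x+t))$ produces the anomaly for
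every mean field $(\beta,0)$ with $\sqrt3/2\leq\beta<1$. For an arbitrary
$\sigma>0$ we use Lemma~\ref{l:sard} with $w=\sin x$. It shows that the force
$(0,(1-\beta^2)\cos(x+t))$ produces the anomaly with the mean field
$(\beta,0)$ for almost every $\beta\in(\sqrt{18/19},1)$.

The gaps between the viscosities $\nu_N$ can be filled by adjusting the mean
field, which is part of the initial data.

\begin{theorem} \label{t:all}
Let $\mathbf f$ be any force of the form \eqref{e:force}. Then there are
$\nu_0,\epsilon_0,C>0$ such that for every $\nu=\eta\in(0,\nu_0]$ the system
\eqref{MHD} has a smooth travelling wave with
\[
\av u=0,\qquad \sup_{t,x,y}\,(|u|+|B|)\leq C,\qquad
\epsilon_u\geq\epsilon_0,\qquad \epsilon_B\geq\epsilon_0.
\]
The mean field can be kept in any prescribed neighborhood of $(\beta_0,0)$,
where $\beta_0\in(0,1)$ is any number satisfying \eqref{e:window}. The
constants then depend on this neighborhood. If \eqref{e:odd} holds, the
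solutions are $2\pi$-periodic in time.
\end{theorem}
\begin{proof}
A number $\beta_0$ satisfying \eqref{e:window} exists by \eqref{e:near1}. Let
$(\beta_-,\beta_+)$ be the largest open interval in $(0,1)$ that contains
$\beta_0$ and on which \eqref{e:window} holds. Then $\beta_->0$, and
\eqref{e:window} fails at $\beta_-$. By Theorem~\ref{t:monotone}, the triple
$(f,\beta_0,1)$ is admissible, and $\kappa^\beta$ is defined, positive, and
analytic on all of $(\beta_-,\beta_+)$.

We claim that $\kappa^\beta$ is not constant near $\beta_0$. Otherwise it is
constant on the whole interval. Letting $\beta\to\beta_-$, we then obtain a
positive root of $\rho(\mu)=1$ at $\beta=\beta_-$, contrary to
Theorem~\ref{t:monotone}.

So there are $\beta_1,\beta_2$, as close to $\beta_0$ as we wish, and numbers
$k_1,k_2$ with
\[
\kappa^{\beta_1}<k_1<k_2<\kappa^{\beta_2}.
\]
Let $\kappa(h,s,\beta)$ be given by Theorem~\ref{t:branch}. By
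\eqref{e:branch} we can fix $s>0$ and $N_0$ so that for all $N\geq N_0$
\[
\kappa(1/N,s,\beta_1)<k_1,\qquad \kappa(1/N,s,\beta_2)>k_2,
\]
and so that \eqref{e:lower} holds for all $\beta$ between $\beta_1$ and
$\beta_2$.

For every small $\nu$ the interval $[\sqrt{k_1/\nu},\sqrt{k_2/\nu}]$ contains
an integer $N\geq N_0$. Then $\nu N^2\in[k_1,k_2]$, and by continuity there is
a $\beta$ between $\beta_1$ and $\beta_2$ with $\kappa(1/N,s,\beta)=\nu N^2$.
The corresponding solution has viscosity $\nu$, and its force has not changed.
The bounds follow as in the proof of Theorem~\ref{t:seq}.
\end{proof}

The cross helicity is dissipated anomalously as well. The balances of energy
and cross helicity for the steady solution \eqref{e:ansatz} read
\[
\epsilon_u+\epsilon_B=\av{fw},\qquad
(\nu+\eta)\av{\nabla u:\nabla B}=\av{fb}.
\]
Since $b=\beta w-hm$ and $m$ is bounded in $L^2$, we obtain
\[
(\nu+\eta)\av{\nabla u:\nabla B}=\beta(\epsilon_u+\epsilon_B)+O(\nu^{1/2}).
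\]

\section{The dissipation wavenumber}

The cascade theories of Kolmogorov and of Iroshnikov and Kraichnan place the
dissipation at wavenumbers of order $\nu^{-3/4}$ and $\nu^{-2/3}$,
respectively (see \cite{Bi}). The solutions of Section 5 behave differently.
Their $y$-averages dissipate only $\nu\av{(w')^2}+\eta\av{(b')^2}=O(\nu)$, and
all of their other Fourier modes have wavenumber at least $N$. On the other
hand, the uniform bound in $X^1$ gives
\[
\|\nabla^2u\|_{L^2}+\|\nabla^2B\|_{L^2}\leq CN^2,
\]
so the wavenumbers above $\lambda N$ dissipate at most $C\lambda^{-2}$. Thus
the energy is lost at wavenumbers
\[
k_d\sim N\sim\nu^{-1/2}.
\]
This is the lowest order at which a field of bounded energy can dissipate at a
rate independent of $\nu$. The energy passes from the mean flow directly to
this scale, with no inertial range in between. In particular, by
\eqref{e:lower}, the solutions have no subsequence that converges strongly in
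$L^2$. Our argument leaves open whether the anomaly can occur together with
strong convergence, for stable solutions, or for a time-independent force
acting on a fluid with zero mean velocity.

\end{document}
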